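\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\sS}{\mathbf{sS}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ab}{\mathrm{Ab}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{thmn}{Theorem}
\theoremstyle{definition}
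\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{The Recognition Principle for Families of Right Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which families of right fibrations can replace the representable ones in the \emph{recognition principle} for covariant equivalences. Over every simplicial space we characterize the families that recognize $n$-connected maps. Over well-founded bases we characterize those that recognize covariant equivalences, by a condition on fundamental groups.

We deduce a criterion for the \emph{invariance} of the covariant model structure under slicing. We also show that recognition is undecidable over a fixed category with four objects.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
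\tableofcontents

\section{Introduction}

\subsection{Right Fibrations and the Recognition Principle}
A natural transformation is invertible when its components are. This criterion is harder to use in the fibrational approach to higher categories. There a space-valued functor on a simplicial space $X$ is presented by an arbitrary map $Y\to X$, whose fibers need not be the values of the functor. The recognition principle recovers the values by pulling back. For a vertex $x$ of $X$, let $R_x\to X$ be a contravariant fibrant replacement of $x$. Rasekh \cite{Ras17} proved that a map $g$ over $X$ is a covariant equivalence precisely when all the maps $R_x\times_Xg$ are diagonal equivalences.

This principle is known in several settings:
\begin{itemize}
\item \emph{Simplicial sets:} It is due to Joyal. Proofs are given by Heuts and Moerdijk \cite{HM15} and by Stevenson \cite[\S2]{Ste17}.
\item \emph{Simplicial spaces:} It is one of the two main theorems of \cite{Ras17}. The other is the invariance of the covariant model structure under complete Segal space (CSS) equivalences.
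\item \emph{$(\infty,n)$-categories:} Rasekh extended it to localized $\mathcal D$-covariant equivalences \cite{Ras21}.
\end{itemize}
These results test against the representable right fibrations, or against all right fibrations. Here we allow an arbitrary family of tests and look for necessary and sufficient conditions.

\subsection{Why Other Tests?}
Other families arise in two ways.

\medskip
\textbf{Simpler tests:} The fibers of $R_x$ are mapping spaces in a CSS replacement of $X$, and these are hard to compute. One would like to know how much of their homotopy type the recognition principle uses.

\medskip
\textbf{Change of base:} For $f\colon X\to X'$, the family $\{f^*R_{x'}\}$ governs whether $f_!$ reflects covariant equivalences, that is, whether left Kan extension along $f$ is conservative. It is known when $f_!$ is a Quillen equivalence, by Dwyer and Kan \cite{DK87} and Stevenson \cite{Ste17}. For conservativity, Day \cite{Day09} gives a sufficient condition in enriched category theory, and we know of no earlier characterization for space-valued functors. The recent refinement of Quillen's Theorem A by Keidar and Yanovski \cite{KY25} also uses weighted colimits. It asks when two weights give the same colimits, which is a different question.

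\subsection{Main Results}
For a map $Y\to X$, let $Y(x)$ be the fiber over $x$ of its left fibrant replacement. We call $g\colon Y\to Y'$ over $X$ \emph{$n$-connected}, or \emph{acyclic}, if the homotopy fibers of all maps $Y(x)\to Y'(x)$ are so. A family $\T$ of right fibrations over $X$ \emph{recognizes} such a class of maps if $g$ belongs to the class exactly when $\Diag(R\times_Xg)$ does for every $R\in\T$.

Two conditions control recognition (Definition~\ref{def:pure}).
\begin{itemize}
\item $\T$ is \emph{pure} if, for every left fibration $L\to X$ and $z\in L(x)$, there is a vertex over $x$ of some $R\in\T$ for which $\pi_1(L(x),z)\to\pi_1\Diag(R\times_XL)$ is injective up to a specified central subgroup. That subgroup is trivial when $X$ is the nerve of a category.
\item $\T$ is \emph{faithful} if every nonzero system of abelian groups on a left fibration $L$ admits, over some $R\times_XL$ with $R\in\T$, a nonzero map to a local system.
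\end{itemize}

\begin{thmn}[\ref{thm:main}]
Let $X$ be a simplicial space and $\T$ a family of right fibrations over $X$.
\begin{enumerate}
\item $\T$ recognizes $0$-connected maps if and only if it is pure.
\item For each $1\le n<\infty$, $\T$ recognizes $n$-connected maps if and only if it is faithful.
\item $\T$ recognizes covariant equivalences if and only if it recognizes acyclic maps. Every faithful family does so, and every family that does so is pure.
\end{enumerate}
\end{thmn}

The family $\{R_x\}$ is faithful, so the theorem contains the recognition principle of \cite{Ras17}. (We rely on that paper, so this is not a new proof of it.) It also shows that over every $X$ one may replace each fiber of $R_x$ by its fundamental groupoid, although in general not by its set of components (Corollary~\ref{cor:trunc}).

For a large class of bases all these conditions coincide. Call $X$ \emph{well-founded} if its $\infty$-category has no infinite sequence $\cdots\to c_2\to c_1\to c_0$ of non-invertible morphisms.

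\begin{thmn}[\ref{thm:wf}, \ref{thm:epi}]
If $X$ is well-founded, then $\T$ recognizes covariant equivalences if and only if it is pure. If $X$ is the nerve of a category in which all morphisms are epimorphisms, then $\T$ recognizes covariant equivalences if and only if each $R_x$ is a homotopy retract of the universal cover of a component of a member of $\T$.
\end{thmn}

Here ``universal cover'' means the fiber over a point of the classifying space. As an application we determine when the covariant model structure over $X$ is a slice of the one over $X'$ (Theorem~\ref{thm:inv}).

One would like the retract criterion to hold over every base, or failing that the purity criterion, or failing that a criterion in terms of chain complexes. We disprove the natural form of each of these statements.

\begin{thmn}[\ref{thm:undec}, \ref{thm:counter}]
\leavevmode
\begin{enumerate}
\item Over a fixed well-founded category with four objects, it is undecidable whether a finite family of finite discrete fibrations recognizes covariant equivalences. The retract criterion fails over this category.
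\item Over the category of finite-dimensional $\F_2$-vector spaces, some pure family does not recognize covariant equivalences. For every $r$, some family with the same $r$-truncations does recognize them, even though it annihilates a nonzero functor to chain complexes.
\end{enumerate}
\end{thmn}

Our result for equivalences over a general base is therefore less explicit than our result for $n$-connected maps. We prove the homological reformulation and the two bounds in Theorem~\ref{thm:main}(3). Both bounds are strict, and no condition on a fixed truncation of the tests can replace them.

\subsection{Outline}
Section~\ref{sec:basics} translates the problem into the language of weighted colimits. Section~\ref{sec:pure} introduces purity and contains the main construction, a non-equivalence that an impure family cannot see. Section~\ref{sec:rec} proves the recognition theorems and Section~\ref{sec:limits} gives the counterexamples.

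\subsection{Background}
We use the covariant model structure as in \cite{Ras17} and the basic theory of $\infty$-categories as in \cite{HTT}. The further results we need on groups and on linear systems are quoted where they are used.

\subsection{Notation}
We write $\sS$ for the category of simplicial spaces and $\s$ for the $\infty$-category of spaces. Fibers, pushouts and colimits of spaces are homotopical, and $\Sigma$ is unreduced suspension. Connected spaces are nonempty, and $\tilde H_{-1}(\emptyset)=\Z$. For an object $c$ of an $\infty$-category $\C$ we put $\y_c=\map(-,c)$ and $\y^c=\map(c,-)$. For $H\colon\C\to\s$, the left fibration classified by $H$ is $\C_H\to\C$.

\section{Basics \& Conventions}\label{sec:basics}
In this section we rewrite the tests as weighted colimits and compute their homotopy fibers.

\subsection{From Right Fibrations to Weights}
We use the following facts from \cite{Ras17}, together with their duals.
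\begin{enumerate}
\item[(A)] For a right fibration $R\to X$, the functor $R\times_X-$ preserves covariant equivalences over $X$. Covariant equivalences are diagonal equivalences (\S5.2 and \S4.2).
\item[(B)] For $f\colon X\to X'$, the adjunction $(f_!,f^*)$ is a Quillen adjunction of covariant model structures. It is a Quillen equivalence if $f$ is a CSS equivalence (\S4.2 and \S6.1).
\item[(C)] Let $X\to\hat X$ be a CSS fibrant replacement, presenting the $\infty$-category $\C$. Then the covariant model structure on $\sS_{/X}$ presents $\Fun(\C,\s)$ (by (B), Appendix~B, and \cite[Theorem 2.2.1.2]{HTT}).
\end{enumerate}
Thus maps $Y\to X$ present functors $G\colon\C\to\s$, and right fibrations $R\to X$ present presheaves $T\colon\C^{op}\to\s$. Up to equivalence, the $R_x$ present exactly the representable presheaves.

Let $T\otimes G$ be the colimit of $G$ weighted by $T$, that is, the colimit of $G$ over the right fibration $E_T\to\C$ classified by $T$. It preserves colimits in each variable, and
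\[ \y_c\otimes G\simeq G(c),\qquad T\otimes\y^c\simeq T(c). \]
A point $t\in T(c)$ gives a map $t_*\colon G(c)\to T\otimes G$.

\begin{lemma}
If $R$ presents $T$ and $Y$ presents $G$, then $\Diag(R\times_XY)\simeq T\otimes G$, naturally in $Y$.
\end{lemma}
\begin{proof}
By (B), $R$ is Reedy equivalent over $X$ to the pullback of a right fibration $\hat R\to\hat X$. So we may replace $R\times_XY$ by $\hat R\times_{\hat X}Y$. By (A) we may then replace $Y$ by a left fibration over $\hat X$. The fiber product now presents $E_T\times_\C\C_G$. Its diagonal is the classifying space of this $\infty$-category, which is $T\otimes G$ by \cite[Corollary 3.3.4.6]{HTT}.
\end{proof}

From now on we regard $\T$ as a family of presheaves on $\C$, and call its members \emph{tests}. Covariant equivalences become objectwise equivalences $g\colon G\to H$.

\begin{remark}
Nothing is lost by using only right fibrations. Suppose that $U\to X$ is any map such that $U\times_X-$ takes covariant equivalences to diagonal equivalences, and let $R$ be its contravariant fibrant replacement. Then $U\times_XY\to R\times_XY$ is a diagonal equivalence for all $Y$. Indeed, we may take $Y$ to be a left fibration and apply the dual of (A).
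\end{remark}

\subsection{Local Tests}
Fix $H\colon\C\to\s$. Under the equivalence $\Fun(\C,\s)_{/H}\simeq\Fun(\C_H,\s)$, a map $g\colon G\to H$ corresponds to its \emph{functor of fibers} $F$, where $F(c,h)$ is the fiber of $g(c)$ over $h$.

\begin{definition}
For $T\in\T$ and $b\in T\otimes H$, let $P=P_{T,b}$ be the presheaf on $\C_H$ such that $P(c,h)$ is the fiber over $b$ of the map $T(c)\to T\otimes H$, $t\mapsto t_*h$. We call these presheaves the \emph{local tests} over $H$.
\end{definition}

Let $M$ be a functor from $\C_H$ to sets or to abelian groups. We write $P\otimes_0M$ for the ordinary tensor product of $\pi_0P$ and $M$ over $\Ho(\C_H)$, formed in sets or in abelian groups. In particular $\pi_0(P\otimes F)=P\otimes_0\pi_0F$.

\begin{lemma}\label{lem:local}
Let $P=P_{T,b}$, and let $F$ be the functor of fibers of $g\colon G\to H$.
\begin{enumerate}
\item The fiber of $T\otimes g$ over $b$ is $P\otimes F$, naturally in $F$. In particular $P\otimes *\simeq *$. If $t\in T(c)$ and $b=t_*h$, then $t$ lifts to a point $\tilde t\in P(c,h)$, and $\tilde t_*\colon F(c,h)\to P\otimes F$ is the map that $t_*$ induces on fibers.
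\item $P\otimes\Sigma F\simeq\Sigma(P\otimes F)$ and $P\otimes(F_+\wedge S^1)\simeq(P\otimes F)_+\wedge S^1$.
\item If the values of $F$ are $n$-connected, so is $P\otimes F$.
\item If $\tilde H_jF=0$ for $j<k$, then $\tilde H_j(P\otimes F)=0$ for $j<k$, and $\tilde H_k(P\otimes F)\cong P\otimes_0\tilde H_kF$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T'$ be the restriction of $T$ to $\C_H$. Since $(\C_H)_F\simeq\C_G$, we have $T\otimes G\simeq T'\otimes F$ and $T\otimes H\simeq T'\otimes *$. The presheaf $P$ is the fiber over $b$ of the canonical map from $T'$ to the constant presheaf on $T'\otimes *$. Colimits of spaces are stable under pullback, which gives (1).

The other claims follow from $P\otimes *\simeq *$. For (2), both constructions are pushouts involving the constant functor $*$. For (3), use that $n$-truncation is a left adjoint. For (4), the augmented chain complex of $P\otimes F$ is the $P$-weighted homotopy colimit of the augmented chain complexes of $F$. The lowest homology group of such a colimit is the ordinary colimit of the lowest homology groups.
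\end{proof}

Consequently, if $g$ is $n$-connected, acyclic, or an equivalence, then so is every $T\otimes g$. Recognition is the converse statement.

\section{Pure and Faithful Families}\label{sec:pure}
We first define the two conditions and draw a consequence of purity for set-valued functors. We then prove that purity is necessary for any of our forms of recognition.

\subsection{Injectivity on Fundamental Groups}
For $G\colon\C\to\s$ and $z\in G(c)$, let $Z(G,z)$ be the image of
\[ \pi_1(\map(c,c),\id)\longrightarrow\pi_1(G(c),z). \]
This subgroup is central, because the action $\map(c,c)\times G(c)\to G(c)$ restricts to the identity over $\id$. It is trivial if $\C$ is an ordinary category.

\begin{definition}\label{def:pure}
Let $\T$ be a family of tests.
\begin{enumerate}
\item $\T$ is \emph{pure} if for all $G$, $c$ and $z\in G(c)$ there are $T\in\T$ and $t\in T(c)$ such that the kernel of
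\[ t_*\colon\pi_1(G(c),z)\to\pi_1(T\otimes G,t_*z) \]
is contained in $Z(G,z)$.
\item $\T$ is \emph{faithful} if for all $H$ and every nonzero functor $M\colon\C_H\to\Ab$ there is a local test $P$ with $P\otimes_0M\neq0$.
\item $\T$ is \emph{split} if every $\y_c$ is a retract of a local test over the terminal functor $*$.
\end{enumerate}
\end{definition}

The local system $b\mapsto P_{T,b}\otimes_0M$ is the left Kan extension of $M$ from $E_T\times_\C\C_H$ to the classifying space $T\otimes H$. So (2) is the condition stated in the introduction. Condition (3) is the retract criterion.

\begin{remark}
We borrow the word ``pure'' from commutative algebra, where universal injectivity characterizes the ring maps along which modules descend; see \cite{Mes00}.
\end{remark}

\begin{lemma}\label{lem:sets}
Suppose that $\T$ is pure. For every $H$, every set-valued functor $S$ on $\C_H$ and every object $e$ of $\C_H$, there are a local test $P$ and a point $\tilde t\in P(e)$ such that $\tilde t_*\colon S(e)\to P\otimes_0S$ is injective.
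\end{lemma}
\begin{proof}
Write $e=(c,h)$. Let $G\to H$ have functor of fibers $F=S_+\wedge S^1$, and let $z\in G(c)$ be the base point of $F(e)$. The map $G\to H$ has a section. Hence the group $\pi_1F(e)$, which is free on $S(e)$, embeds in $\pi_1(G(c),z)$.

Choose $T$ and $t$ for $(G,z)$ as in the definition of purity, and let $P$ and $\tilde t$ be as in Lemma~\ref{lem:local}(1). By Lemma~\ref{lem:local}(2), $\pi_1(P\otimes F)$ is free on $P\otimes_0S$. If distinct $s,s'\in S(e)$ have the same image in $P\otimes_0S$, then $t_*$ kills $s^{-1}s'$. This element is then central in $\pi_1(G(c),z)$. But a free group of rank at least two has trivial center.
\end{proof}

\subsection{Maps That No Test Can See}
Every group embeds in a nontrivial group that is both simple and acyclic. Indeed, every group embeds in an algebraically closed group \cite{Sco51}, and such groups are simple \cite{Neu52} and acyclic \cite{BDH80}.

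\begin{lemma}\label{lem:collapse}
Let $N$ be a nontrivial simple acyclic group, $A$ a connected pointed space, and $\phi\colon A\to BN$ a pointed map. Put $j=(\id,\phi)\colon A\to A\times BN$. Suppose that a map $\omega\colon A\to W$ kills an element $\gamma\in\pi_1A$ with $\phi(\gamma)\ne1$. Then the space of extensions of $\omega$ along $j$ is contractible.
\end{lemma}
\begin{proof}
Let $r\colon A\times BN\to A$ be the projection. As $BN$ is acyclic, obstruction theory shows that $r^*$ identifies $\Map(A,W)$ with the union of those components of $\Map(A\times BN,W)$ whose maps kill $1\times N$. This is the universal property of acyclic maps \cite{HH79}. Since $rj=\id$, the map $j^*$ restricts to an equivalence from this union to $\Map(A,W)$.

It remains to show that every extension of $\omega$ kills $1\times N$. It kills $(\gamma,\phi(\gamma))$, and therefore the commutators $(1,[n,\phi(\gamma)])$ for $n\in N$. One of these is nontrivial, because $N$ is simple and perfect and so has trivial center. By simplicity the extension kills all of $1\times N$.
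\end{proof}

\begin{proposition}\label{prop:invisible}
If $\T$ is not pure, there is a map $g\colon G\to H$ such that $T\otimes g$ is an equivalence for every $T\in\T$, while some $g(c)$ is not surjective on fundamental groups.
\end{proposition}
\begin{proof}
Let $G$ and $z\in G(c)$ witness the failure of purity. Let $A\subset G(c)$ be the component of $z$, and put $\pi=\pi_1(A,z)$ and $Z=Z(G,z)$. Embed $\pi/Z$ in a nontrivial simple acyclic group $N$, and let $\phi\colon A\to BN$ realize $\pi\to\pi/Z\to N$. With $j$ as in Lemma~\ref{lem:collapse}, define
\[ g\colon G\longrightarrow H=G\coprod_{\y^c\times A}\big(\y^c\times A\times BN\big). \]

\emph{The tests invert $g$.} The map $T\otimes g$ is the pushout of $T(c)\times j$ along $T(c)\times A\to T\otimes G$. Given $\omega\colon T\otimes G\to W$, the space of its extensions to $T\otimes H$ is therefore the limit, over $t\in T(c)$, of the spaces of extensions of $\omega t_*|_A$ along $j$. By the choice of $(G,z)$, each $t_*$ kills an element of $\pi\setminus Z$. Lemma~\ref{lem:collapse} shows that all these spaces are contractible. Hence $T\otimes g$ is an equivalence.

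\emph{The map $g(c)$ is not surjective on $\pi_1$.} Let $U$ be the identity component of $\map(c,c)$. Over the other components of $\map(c,c)$, collapse $A\times BN$ to $A$ by the projection. This gives a map under $G(c)$
\[ H(c)\longrightarrow H'=G(c)\coprod_{U\times A}(U\times A\times BN). \]
By van Kampen's theorem, $\pi_1(H',z)$ is the pushout of
\[ \pi\longleftarrow\pi_1U\times\pi\longrightarrow\pi_1U\times\pi\times N. \]
The left map is $(u,\gamma)\mapsto\bar u\gamma$ with $\bar u\in Z$, and the right map is $(u,\gamma)\mapsto(u,\gamma,\phi(\gamma))$. Since $\phi(Z)=1$, each of the formulas
\[ (u,\gamma,n)\mapsto n,\qquad(u,\gamma,n)\mapsto\phi(\gamma) \]
defines a homomorphism $\pi_1(H',z)\to N$ that restricts to $\phi$ on $\pi$. The two homomorphisms differ on the copy of $N$, and that copy comes from $\pi_1(H(c),z)$. So $\pi\to\pi_1(H(c),z)$ is not surjective.
\end{proof}

\section{The Recognition Principle}\label{sec:rec}
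We prove the general theorem first. We then make it more explicit for two classes of bases and apply it to change of base.

\subsection{Recognition over Any Simplicial Space}

\begin{theorem}\label{thm:main}
Let $X$ be a simplicial space and $\T$ a family of right fibrations over $X$.
\begin{enumerate}
\item $\T$ recognizes $0$-connected maps if and only if it is pure.
\item For each $1\le n<\infty$, $\T$ recognizes $n$-connected maps if and only if it is faithful.
\item $\T$ recognizes covariant equivalences if and only if it recognizes acyclic maps. Every faithful family does so, and every family that does so is pure.
\end{enumerate}
\end{theorem}
\begin{proof}
The map of Proposition~\ref{prop:invisible} is not $0$-connected, not acyclic, and not an equivalence. So a family that recognizes any of these three classes is pure. In the following steps $g\colon G\to H$ is a map with functor of fibers $F$, and $P$ ranges over the local tests over $H$.

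\medskip
\emph{(I) Pure families recognize $0$-connected maps.} Suppose that every $P\otimes F$ is connected. Lemma~\ref{lem:sets} for $S=\pi_0F$ shows that each $F(e)$ has at most one component. The spaces $P\otimes\Sigma F\simeq\Sigma(P\otimes F)$ are also connected, so each $\Sigma F(e)$ has at most one component. Thus $F(e)$ is nonempty. This proves (1).

\medskip
\emph{(II) Homology.} Suppose that $\T$ is faithful and that $\tilde H_j(P\otimes F)=0$ for all $P$ and all $j\le n$. Induction on $j\ge-1$, using Lemma~\ref{lem:local}(4), gives $\tilde H_jF=0$ for $j\le n$. Hence a faithful family recognizes $0$-connected maps and acyclic maps. In particular it is pure.

\medskip
\emph{(III) Fundamental groups.} Suppose that $\T$ is pure, that every $T\otimes g$ is $1$-connected, and that the values of $F$ are connected with $H_1=0$. We claim that they are simply connected. Let $z\in F(c,h)$. The image of $\pi_1(F(c,h),z)$ in $\pi_1(G(c),z)$ dies in $H(c)$. It therefore dies under every $t_*$, since $T\otimes g$ is an isomorphism on fundamental groups. By purity this image is abelian. The kernel of $\pi_1F(c,h)\to\pi_1G(c)$ is a quotient of $\pi_2H(c)$, so it is abelian too. Thus $\pi_1F(c,h)$ is solvable and perfect, hence trivial.

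\medskip
\emph{(IV) Proof of (2).} By (II), (III) and the Hurewicz theorem, a faithful family recognizes $n$-connected maps for all $n\ge1$.

Conversely, let $\T$ recognize $n$-connected maps for one $n\ge1$, and let $M\colon\C_H\to\Ab$ satisfy $P\otimes_0M=0$ for all $P$. Take $F=K(M,n+1)$, and let $s\colon H\to G$ be the section given by the base points. By Lemma~\ref{lem:local}(3) and (4) and the Hurewicz theorem, each $P\otimes F$ is $(n+1)$-connected. Hence $T\otimes s$, as a section of an $(n+1)$-connected map, is $n$-connected. So $s$ is $n$-connected. Its fibers are the spaces $K(M(e),n)$, and therefore $M=0$.

\medskip
\emph{(V) Proof of (3).} Let $\T$ recognize acyclic maps, so that it is pure, and let all $T\otimes g$ be equivalences. The values of $F$ are acyclic, and they are simply connected by (III). So $g$ is an equivalence.

Conversely, let $\T$ recognize equivalences, and let all $P\otimes F$ be acyclic. Then all $P\otimes\Sigma F$ are contractible. Hence $\Sigma F$ has contractible values, so $F$ has acyclic values. The remaining claims were proved above.
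\end{proof}

\begin{example}\label{ex:split}
Split families are faithful. If $P=P_{T,b}$ is a local test over $*$, then $P\otimes g$ is a base change of $T\otimes g$, by Lemma~\ref{lem:local}(1). If $\y_c$ is a retract of $P$, then $g(c)$ is a retract of $P\otimes g$. So a split family recognizes $n$-connected maps for all $n$, and Theorem~\ref{thm:main}(2) applies. The family $\{R_x\}$ is split.
\end{example}

\begin{corollary}\label{cor:trunc}
Over every simplicial space, the fiberwise $1$-truncations of the $R_x$ recognize covariant equivalences, and $n$-connected maps for all $n\geq0$. The fiberwise $0$-truncations need not recognize covariant equivalences.
\end{corollary}
\begin{proof}
If $T\to T'$ is objectwise an equivalence on fundamental groupoids, then so is $T\otimes H\to T'\otimes H$. It follows that corresponding local tests have the same $\pi_0$. Thus faithfulness is unchanged by $1$-truncation, and the first claim follows from Example~\ref{ex:split}.

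For the second claim, let $\C$ have two objects $a,c$ with contractible endomorphism spaces, $\map(a,c)=S^1$ and $\map(c,a)=\emptyset$. The only $0$-truncated representable that is nonempty at $c$ is $\tau_{\le0}\y_c=*$. For $G=\y^a$ we have $G(c)=S^1$, $Z(G,z)=1$ and $*\otimes G\simeq*$. So the family is not pure.
\end{proof}

\subsection{Recognition over Special Bases}
Examples of well-founded bases are the nerves of finite posets, of the category of finite sets and injections, and of orbit categories of finite groups.

\begin{theorem}\label{thm:wf}
Over a well-founded simplicial space, every pure family is faithful. Hence a family recognizes covariant equivalences if and only if it is pure.
\end{theorem}
\begin{proof}
Let $M\colon\C_H\to\Ab$ be nonzero, and put $D=\Ho(\C_H)$. Left fibrations are conservative, so $D$ is well-founded. In particular all its endomorphisms are invertible. Choose $e$ with $M(e)\ne0$ such that every morphism $d\to e$ with $M(d)\neq0$ is invertible.

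Let $S_1(d)=\{0,1\}$ if there is a morphism $d\to e$, and let $S_1(d)=*$ otherwise. With identities and collapse maps this is a functor. Apply Lemma~\ref{lem:sets} at $e$ to $S_1\sqcup D(e,-)$, obtaining $P$ and $\tilde t$.

Suppose that $P(d)\ne\emptyset$ for some $d$ with no morphism to $e$. The category of elements of $P$ is connected, so the two global sections $0,1$ of $S_1$ would have the same image in $P\otimes_0S_1$. This contradicts injectivity. So $P$ is supported on objects that map to $e$. By the choice of $e$, only objects isomorphic to $e$ contribute generators or relations to $P\otimes_0M$, and
\[ P\otimes_0M\cong\Z[\pi_0P(e)]\otimes_{\Z[\Aut(e)]}M(e). \]
Finally, $P\otimes_0D(e,-)=\pi_0P(e)$, and injectivity says that the $\Aut(e)$-orbit of $\tilde t$ is free. So $M(e)$ is a direct summand of $P\otimes_0M$. The last sentence of the theorem now follows from Theorem~\ref{thm:main}(3).
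\end{proof}

\begin{theorem}\label{thm:epi}
Let $C$ be a category in which every morphism is an epimorphism. A family over $NC$ recognizes covariant equivalences if and only if it is split.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main} and Example~\ref{ex:split} it suffices to show that pure families are split. Fix $c$, and let $S(d)$ be the set of subsets of $C(d,c)$. A morphism $u\colon d'\to d$ acts by $u_*A=\{m:mu\in A\}$. Write $[m\in A]\in\{0,1\}$ for the truth value of $m\in A$.

Lemma~\ref{lem:sets} with $H=*$ gives $P$ and $\tilde t$ such that $S(c)\to P\otimes_0S$ is injective. So we can choose $\theta\colon P\otimes_0S\to\{0,1\}$ with $\theta(\tilde t\otimes A)=[\id\in A]$. Call $n\in\pi_0P(d)$ \emph{principal} if there is an $m\in C(d,c)$ such that $\theta(n\otimes A)=[m\in A]$ for all $A$. This $m$ is unique, and we denote it by $\rho(n)$.

Let $u\colon d'\to d$. If $n$ is principal, then so is $u^*n$, and $\rho(u^*n)=\rho(n)u$. Conversely, let $u^*n$ be principal with $\rho(u^*n)=m'$. Then
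\[ \theta(n\otimes u_*\{m'\})=1\quad\text{and}\quad\theta(n\otimes u_*\emptyset)=0, \]
so $u_*\{m'\}\neq\emptyset$ and $m'=mu$ for some $m$. Since $u$ is an epimorphism, every $A\in S(d)$ satisfies $A=u_*(Au)$, and
\[ \theta(n\otimes A)=[mu\in Au]=[m\in A]. \]
Thus $n$ is principal. The category of elements of $P$ is connected and $\tilde t$ is principal, so all elements are principal. Then $\rho\colon P\to\y_c$ is a retraction of $\tilde t\colon\y_c\to P$.
\end{proof}

\begin{example}\label{ex:poset}
Let $C$ be a poset. Then $\y_c$ is a retract of $P$ exactly when $c$ is the greatest element at which $P$ is nonempty. So $\T$ recognizes covariant equivalences if and only if every $c$ is the greatest element of the image of a connected component of some $R\in\T$.
\end{example}

\subsection{Invariance of the Covariant Model Structure}
For $f\colon X\to X'$ we have $\sS_{/X}=(\sS_{/X'})_{/f}$. This category therefore carries a second model structure, the slice of the covariant model structure over $X'$. By (B), the two agree when $f$ is a CSS equivalence. We can now say when they agree in general.

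\begin{theorem}\label{thm:inv}
For a map $f\colon X\to X'$ of simplicial spaces, the following are equivalent:
\begin{enumerate}
\item The covariant model structure over $X$ is the slice of the one over $X'$.
\item $f_!$ reflects covariant equivalences.
\item Every left fibration $L\to X$ is a covariant fibration over $X'$.
\item The family $\T_f=\{f^*R_{x'}\}$ recognizes acyclic maps.
\end{enumerate}
These conditions hold if $\T_f$ is faithful. They imply that $\T_f$ is pure, and they are equivalent to its purity if $X$ is well-founded. For a map of posets $f\colon C\to C'$, they hold if and only if every $c\in C$ is the greatest element of a connected component of $f^{-1}(C'_{\le c'})$ for some $c'$.
\end{theorem}
\begin{proof}
The two model structures have the same cofibrations, and $f_!$ preserves covariant equivalences. This gives $(1)\Leftrightarrow(2)$, and it shows that fibrant objects of the slice are left fibrations. A model structure is determined by its cofibrations and fibrant objects, so $(1)\Leftrightarrow(3)$.

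Since $R_{x'}\times_{X'}f_!g=f^*R_{x'}\times_Xg$, the recognition principle over $X'$ shows that (2) holds exactly when $\T_f$ recognizes covariant equivalences. Now apply Theorems~\ref{thm:main} and~\ref{thm:wf} and Example~\ref{ex:poset}.
\end{proof}

\section{The Limits of Recognition}\label{sec:limits}
All examples in this section are nerves of categories. They are built from presheaves that retract onto a representable only in an operator-valued sense.

\subsection{Operator Retractions}
Let $C$ be a category with finite hom-sets, $T$ a set-valued presheaf and $t\in T(c)$.

\begin{definition}
An \emph{operator retraction} of $t$ consists of a nonzero $\Q$-algebra $B$ and idempotents $p_{n,m}\in B$, for $n\in T(d)$ and $m\in C(d,c)$. For fixed $n$ these must be orthogonal with sum $1$. They must also satisfy
\[ p_{u^*n,m'}=\sum_{mu=m'}p_{n,m}\quad\text{for all }u\colon d'\to d,\qquad p_{t,\id}=1. \]
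\end{definition}

\begin{remark}
This is a presheaf version of the quantum homomorphisms of \cite{ABSZ17}. For relations between linear systems, solution groups and fundamental groups, see Okay and Raussendorf \cite{OR19} and Chung, Okay and Sikora \cite{COS23}.
\end{remark}

\begin{lemma}\label{lem:operator}
If $t$ has an operator retraction, then $t_*\colon G(c)\to T\otimes G$ is injective on $\pi_1$, for every $G$ and every base point.
\end{lemma}
\begin{proof}
Represent $G$ by a functor to Kan complexes. Let $\mathcal V$ be a local system of $\Q$-vector spaces on $G(c)$. For $n\in T(d)$ and $z\in G(d)$ put
\[ \tilde{\mathcal V}(d,n,z)=\bigoplus_{m\in C(d,c)}p_{n,m}B\otimes\mathcal V(m_*z). \]
A morphism $(d',u^*n,z')\to(d,n,z)$ in the homotopy category of $E_T\times_CC_G$ consists of $u\colon d'\to d$ and a path class from $u_*z'$ to $z$. It induces an isomorphism
\[ \bigoplus_{m'}p_{u^*n,m'}B\otimes\mathcal V(m'_*z')=\bigoplus_mp_{n,m}B\otimes\mathcal V(m_*u_*z')\xrightarrow{\ \cong\ }\tilde{\mathcal V}(d,n,z), \]
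and these isomorphisms respect composition. So $\tilde{\mathcal V}$ is a local system on $T\otimes G$ whose pullback along $t_*$ is $B\otimes\mathcal V$. Take $\mathcal V$ to be the regular representation of the fundamental group.
\end{proof}

Let $V$ be a finite $\F_2$-vector space and $\rho\colon V\to B^\times$ a homomorphism. The \emph{spectral idempotents}
\begin{equation}\label{eq:spectral}
p_{\rho,\chi}=|V|^{-1}\sum_{v\in V}(-1)^{\chi(v)}\rho(v),\qquad\chi\in\Hom(V,\F_2),
\end{equation}
are orthogonal with sum $1$. For linear $u\colon V'\to V$ they satisfy $p_{\rho u,\chi'}=\sum_{\chi u=\chi'}p_{\rho,\chi}$. If $V=\F_2$ and $\rho(1)=-1$, then $p_{\rho,\id}=1$.

\subsection{Undecidability}
Consider a finite system of equations $\sum_{i\in e}x_i=\beta_e$ over $\F_2$. Its \emph{solution group} $\Gamma$ is generated by elements $x_i$ and $J$ of square $1$. The relations say that $J$ is central, that variables in a common equation commute, and that $\prod_{i\in e}x_i=J^{\beta_e}$. It is undecidable whether $J=1$ in $\Gamma$. This is Slofstra's theorem \cite[Corollary 3.3]{Slo20}, combined with \cite{CLS17}.

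Let $C$ have objects $0<a<b<c$, with associated vector spaces
\[ I(0)=0,\qquad I(a)=\F_2,\qquad I(b)=\F_2^2,\qquad I(c)=\F_2. \]
Its non-identity morphisms are the linear maps $I(d)\to I(d')$ for $d<d'$. This finite category is well-founded, and $I$ is a functor on it.

\begin{theorem}\label{thm:undec}
From a finite linear system over $\F_2$ one can compute a finite presheaf $T$ on $C$ such that $\{\y_0,\y_a,\y_b,T\}$ recognizes covariant equivalences if and only if $J\ne1$ in $\Gamma$. Consequently:
\begin{enumerate}
\item Recognition over $NC$ is undecidable. So is the question whether $f_!$ reflects covariant equivalences, for functors $f$ from $C$ to finite categories.
\item Some family over $NC$ recognizes covariant equivalences but is not split.
\end{enumerate}
\end{theorem}
\begin{proof}
Define vector spaces $V_*=\langle J\rangle$ and $V_i=\langle J,x_i\rangle$. For each equation $e$, let $V_e$ be the span of $J$ and the $x_i$ with $i\in e$, modulo $\sum_{i\in e}x_i+\beta_eJ$. These form a diagram $(V_\lambda)$ over a finite poset with least element $*$. Its colimit in groups is $\Gamma$. Put
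\[ T(d)=\colim_\lambda\Hom(I(d),V_\lambda)\quad(d<c),\qquad T(c)=\{t\}, \]
with the colimit taken in sets. For $m\colon d\to c$, let $m^*t$ be the class of $I(d)\to I(c)=V_*$. Since $T(0)$ is a point, $E_T$ has an initial object and $T\otimes*\simeq*$.

By Theorem~\ref{thm:wf} we have to decide when the family is pure. The representables take care of the objects $0,a,b$, and $t$ is the only point of a test over $c$. So the family is pure exactly when $t_*$ is injective on $\pi_1$ for all $G$.

Suppose that $J\neq1$. Then $B=\Q[\Gamma]/(J+1)$ is nonzero, because $J$ is central of order two. Each $n\in T(d)$ determines a homomorphism $I(d)\to\Gamma\to B^\times$, naturally in $d$, and for $n=t$ it sends $1$ to $-1$. The idempotents \eqref{eq:spectral} form an operator retraction of $t$. Lemma~\ref{lem:operator} gives purity.

Suppose that $J=1$, and let $G$ be the pointed functor $d\mapsto K(I(d),1)$. Since $T\otimes*\simeq*$, its base points give a single base point of $T\otimes G$. We obtain homomorphisms $n_*\colon I(d)\to\pi_1(T\otimes G)$ with $(u^*n)_*=n_*I(u)$. A vector $v\in V_\lambda$ defines an element of $T(a)$, and hence an element $[v]\in\pi_1(T\otimes G)$. A pair $v,w\in V_\lambda$ defines an element of $T(b)$, which shows that $[v][w]=[v+w]$. These homomorphisms on the $V_\lambda$ assemble to a homomorphism $\Gamma\to\pi_1(T\otimes G)$ sending $J$ to $t_*(1)$. So $t_*$ kills $\pi_1G(c)=\F_2$, and the family is not pure.

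For (1), apply Slofstra's theorem. To obtain a functor, let $C'$ be $C$ with $C(d,c)$ replaced by $T(d)$ for $d<c$. Let $f\colon C\to C'$ send $m\colon d\to c$ to $m^*t$, and be the identity otherwise. Then $\T_f$ is our family.

For (2), if the family is split then there is a retraction $T\to\y_c$. Its value at $a$ gives compatible maps $V_\lambda\to\F_2$ with $J\mapsto1$, and its value at $b$ shows that they are linear. So the system has a solution. The magic square of Mermin and Peres \cite{Mer90,Per90} is a system with no solution for which $J\ne1$.
\end{proof}

\subsection{Purity and Linearity over a General Base}
We need the magic square once more, in additive form.

\begin{lemma}\label{lem:mermin}
Let $\mu$ be a function from the idempotents of $M_4(\Q)$ to an abelian group. Suppose that $\mu(p+p')=\mu(p)+\mu(p')$ whenever $pp'=p'p=0$. Then $\mu(1)$ is divisible by $2$.
\end{lemma}
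\begin{proof}
For $s^2=1$, let $\nu(s)$ be the class of $\mu(\frac{1-s}2)$ modulo $2$. If $s=1-2p$ and $s'=1-2p'$ commute, then
\[ \mu\big(\tfrac{1-ss'}2\big)=\mu(p)+\mu(p')-2\mu(pp'), \]
so $\nu(ss')=\nu(s)+\nu(s')$. Let $\sigma,\tau\in M_2(\Q)$ be anticommuting involutions. The involutions $\sigma\otimes\sigma$ and $\tau\otimes\tau$ commute, with product $s$ say. The involutions $\sigma\otimes\tau$ and $\tau\otimes\sigma$ commute, with product $-s$. Hence $\nu(s)$ and $\nu(-s)$ both equal
\[ \nu(\sigma\otimes1)+\nu(1\otimes\sigma)+\nu(\tau\otimes1)+\nu(1\otimes\tau). \]
So $\nu(-1)=0$, as claimed.
\end{proof}

Now let $C$ be a skeleton of the category of finite-dimensional $\F_2$-vector spaces, and let $I\colon C\to\Ab$ be the forgetful functor. We write $\otimes^{\mathbb L}$ for weighted homotopy colimits of chain complexes.

\begin{theorem}\label{thm:counter}
\leavevmode
\begin{enumerate}
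\item There is a pure family $\{T_m\}_{m\ge0}$ over $NC$ that does not recognize covariant equivalences.
\item For every $q\geq2$ there is a family $\{T_{V,W}\}_{V,W\in C}$ that recognizes covariant equivalences and has the following properties. There are maps $T_{\dim V+\dim W}\to T_{V,W}$ that are equivalences on $(q-1)$-truncations. Moreover $T_{V,W}\otimes*\simeq*$ and $T_{V,W}\otimes^{\mathbb L}I\simeq0$. In particular this family is not faithful.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1)]
For a group $\Gamma$, let $T_\Gamma(V)=\Hom(V,\Gamma)$. Its category of elements has an initial object, so $T_\Gamma\otimes*\simeq*$. Put $A_r=M_4(\Q)^{\otimes r}$, and let $A$ be the colimit of the $A_r$ along the maps $\iota(\gamma)=\gamma\otimes1$. Define $T_m=T_{(A^\times)^m}$.

\medskip
\emph{The family is pure.} Let $c=\F_2^m$, and let $t\in T_m(c)$ have components $v\mapsto(-1)^{v_i}$. An element of $T_m(V)$ is a tuple $(\rho_i)$ of homomorphisms $V\to A^\times$. An element of $C(V,c)$ is a tuple $(\chi_i)$ of linear forms. The idempotents $\bigotimes_ip_{\rho_i,\chi_i}\in A^{\otimes m}$ form an operator retraction of $t$, so Lemma~\ref{lem:operator} applies.

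\medskip
\emph{An invisible functor.} Fix $k\ge2$, and put $F(V)=K(V,k)$ and $\Psi(\Gamma)=T_\Gamma\otimes F$. The space $\Psi(\Gamma)$ is simply connected and $\Z[\frac12]$-acyclic, because the values of $F$ are. Its homotopy groups are therefore $2$-primary torsion groups.

The functor $\Psi$ preserves filtered colimits. It also preserves finite products. Indeed, $\Psi(1)\simeq F(0)\simeq*$, and the map
\[ (T\times T')\otimes F\to(T\otimes F)\times(T'\otimes F) \]
is an equivalence, since it is one for representable $T,T'$ and both sides preserve colimits in each variable. It follows that if homomorphisms $f,f'\colon\Gamma\to\Gamma'$ have commuting images, then their pointwise product induces $f_*+f'_*$ on $\pi_*\Psi$.

For an idempotent $p\in M_4(\Q)$, consider the homomorphism
\[ f_p\colon A_r^\times\to A_{r+1}^\times,\qquad f_p(\gamma)=\gamma\otimes p+1\otimes(1-p). \]
If $p$ and $p'$ are orthogonal, then $f_p$ and $f_{p'}$ have commuting images and their product is $f_{p+p'}$. So Lemma~\ref{lem:mermin} applies to
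\[ \mu(p)=(f_p)_*\in\Hom\big(\pi_j\Psi(A_r^\times),\pi_j\Psi(A_{r+1}^\times)\big). \]
Hence $\iota_*=\mu(1)$ is twice a homomorphism. An element of order $2^s$ is therefore killed by $s$ consecutive maps $\iota_*$. We conclude that $\Psi(A^\times)\simeq*$, and so
\begin{equation}\label{eq:kill}
T_m\otimes K(I,k)\simeq\Psi(A^\times)^m\simeq*\qquad(m\ge0,\ k\ge2).
\end{equation}
Thus every test inverts the non-equivalence $K(I,2)\to*$.
\end{proof}

\begin{remark}
The use of commuting homomorphisms to kill an invariant in a colimit is modelled on the proof that mitotic groups are acyclic \cite{BDH80}. The magic square takes the place of the conjugations used there.
\end{remark}

\begin{proof}[Proof of (2)]
Let $c=V\oplus W$ have dimension $m$, and let $t\in T_m(c)$ be as above. Put $Q=\y_V\amalg_{\y_0}\y_W\subset\y_c$. Define $T_{V,W}$ as the pushout of
\[ T_m\longleftarrow(\y_c\times*)\cup(Q\times S^q)\longrightarrow\y_c\times S^q, \]
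where the left map is the projection to $\y_c$ followed by $t$. Objectwise, $T_{V,W}$ is obtained from $T_m$ by attaching $q$-spheres. So the two have the same $(q-1)$-truncation. The projection also gives a retraction $T_{V,W}\to T_m$.

Since $Q\otimes*\simeq*$, we get $T_{V,W}\otimes*\simeq*$. The Eilenberg--Mac Lane spectrum of $I$ is $\colim_k\Sigma^{-k}\Sigma^\infty K(I,k)$, so \eqref{eq:kill} gives $T_m\otimes^{\mathbb L}I\simeq0$. As $Q\otimes^{\mathbb L}I\to I(c)$ is an equivalence, $T_{V,W}\otimes^{\mathbb L}I\simeq0$ too. Taking $H_0$ shows that the family is not faithful.

Now let $g\colon G\to H$ be inverted by every $T_{V,W}$. We show in three steps that $g$ is an equivalence.

\medskip
\emph{(I) Fundamental groupoids.} Each $T_m\otimes g$ is an equivalence, being a retract of one. By Theorem~\ref{thm:main}(1), $g$ is $0$-connected. By Lemma~\ref{lem:operator}, each $g(c)$ is injective on $\pi_1$. So $g$ is objectwise an equivalence on fundamental groupoids. Also $g(0)$ is an equivalence, since $T_0=\y_0$.

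\medskip
\emph{(II) Relative homology is additive.} Let $c=V\oplus W$. With coefficients pulled back from a local system on $T_m\otimes H$, excision gives
\[ H_j(T_{V,W}\otimes G,\,T_m\otimes G)\cong H_{j-q}(G(c),\,Q\otimes G), \]
and likewise for $H$. So $(G(c),Q\otimes G)\to(H(c),Q\otimes H)$ is a homology isomorphism for these coefficients. The map $t_*\colon H(c)\to T_m\otimes H$ is injective on fundamental groups. Hence every local system on $H(c)$ is a direct summand of the pullback of its induced local system, and we get a homology isomorphism for all local coefficients on $H(c)$. Since $Q\otimes G=G(V)\amalg_{G(0)}G(W)$ and $g(0)$ is an equivalence, this says that
\begin{equation}\label{eq:add}
H_*(H(V),G(V))\oplus H_*(H(W),G(W))\xrightarrow{\ \cong\ }H_*(H(V\oplus W),G(V\oplus W))
\end{equation}
for all local coefficients on $H(V\oplus W)$.

\medskip
\emph{(III) Additive homology vanishes.} Fix $c$, and let $\tilde H\to H(c)$ be the universal covering space of a component. For $\phi\colon V\to c$, let $K(\phi)$ be the suspension spectrum of the cofiber of
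\[ G(V)\times_{H(c)}\tilde H\longrightarrow H(V)\times_{H(c)}\tilde H. \]
By \eqref{eq:add}, $K$ is a functor from $C_{/c}$ to spectra that preserves finite coproducts.

Restricting $K$ to the zero maps $0\colon V\to c$ gives an additive functor from $C$ to spectra. The endomorphism ring $\F_2$ of a line acts on its values, so they are $H\F_2$-modules. A nonzero $H\F_2$-module has a summand $\Sigma^jH\F_2$. It therefore has a cohomology class on which every $Sq^i$ is nonzero, which is impossible for a suspension spectrum. So $K$ vanishes on zero maps.

The shear $(v,w)\mapsto(v+w,w)$ is an isomorphism $\id_c\sqcup\id_c\cong\id_c\sqcup0$ in $C_{/c}$ that fixes the first summand. Hence the first inclusion $K(\id_c)\to K(\id_c)\oplus K(\id_c)$ is an equivalence, and $K(\id_c)\simeq0$. Thus $g(c)$ induces homology isomorphisms on universal covers. Together with (I) and Whitehead's theorem, this shows that $g(c)$ is an equivalence.
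\end{proof}

\end{document}
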